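# Planar power-law systems: The center problem for generic exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the center problem for planar power-law systems with $m\ge 242$ monomials whose exponents avoid a proper algebraic set. Whatever the coefficients, a nondegenerate equilibrium can be a center only if the system has a monomial integrating factor. Further, a generic center of this kind has cyclicity exactly $m-3$.

## 1 Introduction

A power-law system is a differential equation on the positive orthant whose right-hand side is a finite sum of monomials with real exponents. These systems are the basic models of biochemical systems theory. Their size is measured by the number of monomials rather than by a degree.

Poincaré's center problem asks when an equilibrium with imaginary eigenvalues is surrounded by closed orbits. It is solved for quadratic systems and for Liénard systems [8, 16], but it is largely open for polynomial systems of higher degree [11].

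Boros, Hofbauer, Müller, and Regensburger solved it for the Lotka reactions with power-law kinetics [5] and for planar S-systems [6], which have four monomials. From two focal values, they obtained seven families of S-system centers. Further centers with few monomials appear in [4]. In [6], they also asked for bounds, in terms of the number of monomials, on the number of limit cycles and on the number that can bifurcate from a center. Lower bounds are given in [3, 10]. The recent preprint [15] gives an upper bound in terms of the degree, for polynomial systems.

Each of the seven families in [6] imposes an algebraic relation on the exponents. In this paper, we show that this reflects a general law (Theorem 2). If there are at least 242 monomials and the exponents avoid a proper algebraic set, then the only centers are those that become Hamiltonian after division by a monomial. No assumption is made on the coefficients. In particular, the center problem is settled for almost all supports of this size of sparse polynomial systems in the positive quadrant. We also determine the cyclicity of a generic center (Subsection 3.7). We do not bound the total number of limit cycles, and we do not treat fewer monomials or degenerate centers.

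The proof computes no focal values. Instead, it follows the closed orbits out to the boundary of the period annulus. Saddles in the finite plane are controlled by Ax's theorem on the exponential function [1]. At infinity, we use the Newton polygon [7], as was done for S-systems in a different form in [3], and the asymptotic series of Dulac [9, 13]. A convexity argument isolates a term of the return map that nothing can cancel, and its coefficient turns out to be nonzero. For related formulas for coefficients of Dulac maps, see [14]. We do not use any finiteness theorem for limit cycles.

In the next section, we fix notation and record what we need about generic exponents.

## 2 Planar power-law systems

A planar power-law system with $m$ monomials is given by
$$\dot x_i=x_i\sum_{k=1}^m c_{ki}\,x_1^{P_{k1}}x_2^{P_{k2}},\qquad i=1,2,\tag{1}$$
on $\mathbb R_+^2$, with distinct exponents $P_k\in\mathbb R^2$ and nonzero coefficient vectors $c_k\in\mathbb R^2$.

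### 2.1 Exponential form

With $x_i=e^{z_i}$ and $\ell_k=\langle P_k,z\rangle$, the ODE (1) becomes
$$\dot z=X(z)=\sum_{k=1}^m c_k\,e^{\ell_k}.\tag{2}$$
A translation of $z$ multiplies the $c_k$ by positive numbers. Hence a given equilibrium can be moved to the origin. Then $\sum c_k=0$, and the Jacobian matrix is $J=\sum c_kP_k^{\mathsf T}$. By a *center* we mean an equilibrium with $\det J>0$ whose nearby orbits are all closed.

### 2.2 Hamiltonian systems

The divergence of $e^{-\langle Q,z\rangle}X$ vanishes if and only if
$$\langle P_k-Q,c_k\rangle=0\qquad\text{for all }k.\tag{3}$$
We call (2) *Hamiltonian* if (3) holds for some $Q\in\mathbb R^2$; cf. [12]. In this case, there is a first integral
$$H=\sum_k\kappa_k\,e^{\langle P_k-Q,z\rangle},$$
where a term with $P_k=Q$ is replaced by a linear function. An equilibrium with $\det J>0$ is a nondegenerate extremum of $H$, and hence a center.

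### 2.3 Generic exponents

Let $\Lambda=\{q\in\mathbb Q^m:\sum q_k=0\}$, and write $Pq=\sum q_kP_k$. The unit vectors of $\mathbb Q^m$ are denoted by $\mathbf e_k$.

**Lemma 1.** *Let the $2m$ coordinates of the exponents be algebraically independent over a field $\mathbb F\supseteq\mathbb Q$, and let $U\subseteq\Lambda$ be a subspace.*

*(a) The restriction of $P$ to $U$ has rank $\min(2,\dim U)$ after any extension of scalars.*

*(b) If $\dim U\ge3$, no nonzero linear form takes values in $\mathbb F$ on all of $PU$.*

*(c) For independent $q,q'\in\Lambda$, the polynomial $\det(Pq,Pq')$ is irreducible. Two such polynomials are proportional only if the two pairs span the same plane.*

*Proof.* Linearly independent vectors of $\Lambda$ are mapped to points with algebraically independent coordinates. This gives (a) and (c). The linear relation between three such points has their three $2\times2$ minors as coefficients. These are linearly independent over $\mathbb F$, and applying the form to the relation gives (b). ∎

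## 3 The center problem

Our main result is the following.

**Theorem 2.** *For every $m\ge242$, there is a nonzero polynomial $\Delta_m$ with integer coefficients in $2m$ variables with the following property. Let $\Delta_m(P_1,\dots,P_m)\ne0$, let $c_1,\dots,c_m$ be arbitrary nonzero vectors, and consider an equilibrium of the ODE (1) with $\det J>0$. Then the following are equivalent:*

*(i) The equilibrium is a center.*

*(ii) The system is Hamiltonian.*

The theorem applies to all algebraically independent exponents, and to a set of integer exponents of density one. Some condition on the exponents is necessary: the reversible systems $\dot z_1=f(z_1,z_2)$, $\dot z_2=-f(z_2,z_1)$ provide non-Hamiltonian centers with arbitrarily many monomials.

**Corollary 3.** *Let $m\ge242$, and let each monomial of (1) occur in only one of the two equations, as in an S-system. Unless the exponents lie in a proper algebraic set, there is no center for any choice of the coefficients.*

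*Proof.* Two monomials occur in the same equation, say the $i$-th. By (3), their exponents would have the same $i$-th coordinate. ∎

We prove Theorem 2 by contradiction. In Subsection 3.1, a failure of the theorem yields one non-Hamiltonian system with a center and with well-behaved equilibria. In Subsections 3.2–3.6, we show that no such system exists.

### 3.1 Finite equilibria

Let $\mathcal B\subset\mathbb R^{2m}$ be an open ball of exponents. Let $P\mapsto c(P)$ be an analytic and algebraic map on $\mathcal B$ such that, for every $P$, the ODE (2) is not Hamiltonian and has a center at the origin. We regard the coordinates of $P$ as independent variables and put $K=\mathbb R(P,c)$.

A *branch* is an analytic map $z(P)$ on a smaller ball, not identically zero, whose values are equilibria. Its vector of monomials $\mu=(e^{\ell_k(z)})_k$ lies in
$$C=\Big\{\mu\in\mathbb P^{m-1}:\ \sum c_k\mu_k=0\Big\}.$$
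This linear space is defined over $K$, has dimension $m-3$, and contains $\mathbf 1=(1,\dots,1)$. The Jacobian matrix along the branch is $J(\mu)=\sum\mu_kc_kP_k^{\mathsf T}$.

Let $L$ be the field of meromorphic functions on the smaller ball, and let $d\colon L\to\Omega_{L/K}$ be the universal derivation. A subscript $L$ denotes extension of scalars. We need Ax's theorem in the form in which it is proved.

**Lemma 4** (Ax [1]). *If analytic functions $y_i\in L$ are linearly independent over $\mathbb Q$ modulo constants, then the forms $de^{y_i}/e^{y_i}-dy_i$ are linearly independent in $\Omega_{L/K}$.*

*Proof.* Given a relation, the corresponding element of $\Omega_{L/\mathbb R}$ is a combination of the differentials of the coordinates of $P$. Pairing with the partial derivatives shows that it is zero. The Lie derivatives along the partial derivatives annihilate our forms, so a shortest relation has constant coefficients. By [1, Lemma 4], a real combination of logarithmic differentials is exact only if it vanishes in $\mathbb R\otimes_{\mathbb Z}(L^\times/\mathbb R^\times)$. Hence a nontrivial integer combination of the $y_i$ is constant, a contradiction. ∎

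**Lemma 5.** *If $z_1,\dots,z_n$ are distinct branches on a common ball, then $(\mu_1,\dots,\mu_n)$ is a generic point of $C^n$ over $K$.*

*Proof.* Let $R$ be the space of all $q\in\Lambda^n$ for which $\sum_j\langle Pq_j,z_j\rangle$ is constant. For $q\in\Lambda_L^n$, put
$$\omega_q=\sum_j\langle q_j,d\log\mu_j\rangle-\sum_j\langle Pq_j,dz_j\rangle .$$
By Lemma 4, $\omega_q=0$ if and only if $q\in R_L$.

The kernel of $P$ in $\Lambda_L$ has dimension $m-3$. It suffices to show that $R_L\cap(\ker P)^n=0$. Indeed, the ratios of the coordinates of the $\mu_j$ then have $n(m-3)$ independent differentials.

For $n=1$, Lemma 1(b) gives $\dim R\le2$, and Lemma 1(a) gives the claim. So each $\mu_j$ is generic in $C$. Since $\det J(\mathbf 1)\ne0$, it follows that $\det J(\mu_j)\ne0$.

Now let $n$ be arbitrary. Let $N_j\subseteq\Lambda_L$ be spanned by the two vectors $(c_{ki}\mu_{jk})_k$, $i=1,2$. Since $\det J(\mu_j)\neq0$, we have $\Lambda_L=N_j\oplus\ker P$. Let $\pi_j$ be the projection onto $N_j$. By the equilibrium equations and the case $n=1$, the space $N_j$ consists exactly of the $q$ with $\langle q,d\log\mu_j\rangle=0$. For $q\in R_L$, we get
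$$\omega_{(\pi_jq_j)_j}=-\sum_j\langle Pq_j,dz_j\rangle=0 .$$
Thus $R_L$ is invariant under $\bigoplus\pi_j$.

An integer vector $q$ lies in $N_j$ if and only if $\mu^q$ is constant on $C$, and then this constant is $1$. Hence $U_0=\Lambda\cap N_j$ does not depend on $j$, and $\langle Pq,z_j\rangle=0$ for $q\in U_0$. In particular, $U_0^n\subseteq R$ and $\dim U_0\le1$. We finish the proof by showing that $R=U_0^n$.

Suppose not. Choose a minimal set $S$ of indices such that the space $R'$ of elements of $R/U_0^n$ supported in $S$ is nonzero. For $j\in S$, it projects isomorphically onto a subspace $U_j/U_0$ of $\Lambda/U_0$, and $(U_j)_L$ is invariant under $\pi_j$.

If $\dim U_j\le2$, then $\pi_j$ is injective on $(U_j)_L$. This gives $U_j\subseteq N_j$ and so $U_j=U_0$, a contradiction. Hence $\dim U_j\ge3$, and $\pi_j$ maps $(U_j)_L$ onto $N_j$. By the case $n=1$, the set $S$ contains two indices $j\ne j'$. The space $R'$ defines a rational isomorphism $\varphi\colon U_j/U_0\to U_{j'}/U_0$ that intertwines $\pi_j$ and $\pi_{j'}$.

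Modulo $U_0$, the kernel of both projections is the kernel of the map $\bar P$ induced by $P$. In suitable bases, $\bar P$ is a matrix with $e=2-\dim U_0$ rows and algebraically independent entries. So the pair $(\bar P,\bar P\varphi)$ has rank $e$ on $U_j/U_0$. Therefore the rank of $(T,T\varphi)$ is at most $e$ for every rational matrix $T$ of the same size.

Suppose that some $q\ne0$ is not an eigenvector of $\varphi$. Since $\dim U_j/U_0>e$, we can choose $T$ of rank $e$ on $U_j/U_0$ with $Tq=0$ and $T\varphi q\ne0$. This contradicts the rank bound. Hence $\varphi$ is a scalar, and $N_j=N_{j'}$.

The diagonal matrix with entries $\mu_{jk}/\mu_{j'k}$ now preserves $N_j$, so $N_j$ has a basis of eigenvectors $q$. On the support of such a $q$, the function $\langle P_k,z_j-z_{j'}\rangle$ does not depend on $k$. Thus $\langle Pq,z_j-z_{j'}\rangle=0$. As $PN_j=L^2$, we obtain $z_j=z_{j'}$, a contradiction. ∎

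The *ratio* of a saddle with eigenvalues $\lambda_-<0<\lambda_+$ is $|\lambda_-|/\lambda_+$.

**Proposition 6.** *Suppose that Theorem 2 fails for some $m$. Then there is a non-Hamiltonian ODE (2) with $m$ monomials and a center such that*

*(a) the coordinates of the exponents are algebraically independent over $\mathbb Q$,*

*(b) all equilibria are nondegenerate, and*

*(c) no nonempty product of ratios of saddles, with repetitions allowed, lies in $\mathbb Q(P,c)$.*

*Proof.* The focal values are polynomials with rational coefficients in the Taylor coefficients of the normalized system [16]. By Hilbert's basis theorem, the pairs $(P,c)$ giving a non-Hamiltonian center at the origin form a semialgebraic set defined over $\mathbb Q$. If its projection to the exponents has empty interior, it lies in a hypersurface defined over $\mathbb Q$, and the theorem holds. Otherwise, semialgebraic choice and cell decomposition [2] give a ball $\mathcal B$ and a map $c(P)$ as above. We show that almost every $P\in\mathcal B$ satisfies (a)–(c). For (a), this is clear.

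The pairs $(P,z)$ with $z$ a degenerate equilibrium form a countable union of analytic manifolds. If their projection had positive measure, Sard's theorem would give a branch with $\det J\equiv0$. This contradicts Lemma 5 and proves (b).

The nondegenerate equilibria other than the origin lie on countably many branches. If (c) failed on a set of positive measure, some identity $\prod\rho_j^{n_j}\in K$ with $n_j>0$ would hold for the ratios $\rho_j$ of distinct branches. We have
$$\rho_j+\rho_j^{-1}=2-(\operatorname{tr}^2/\det)\,J(\mu_j).$$
By Lemma 5, the function $\operatorname{tr}^2J/\det J$ is then constant on $C$. It vanishes at $\mathbf 1$, so $\sum\langle P_k,c_k\rangle\mu_k$ vanishes on $C$. Hence this linear form is a combination of the two equations of $C$. That is condition (3), a contradiction. ∎

From now on, we fix a system as in Proposition 6.

### 3.2 The boundary of the period annulus

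The Newton polygon is the convex hull of the exponents. Each of its edges contains exactly two exponents. We compactify $\mathbb R^2$ to a disc by adding a corner for each vertex of the polygon and an arc for each edge.

If $P_i$ has the neighbors $P_j$ and $P_{j'}$, the chart at its corner is $x=e^{\ell_j-\ell_i}$, $y=e^{\ell_{j'}-\ell_i}$. Every other $e^{\ell_k-\ell_i}$ has the form $x^ay^b$ with $a,b>0$.

Along the edge $\{i,j\}$, we use $w=\ell_j-\ell_i$ and a monomial $y$ that tends to zero in the direction of the outer normal. After division by $e^{\ell_i}$, the ODE reads
$$\dot w=a_i+a_je^w+\sum_{k\ne i,j}a_ke^{t_kw}y^{\gamma_k},\qquad \frac{\dot y}{y}=b_i+b_je^w+\sum_{k\ne i,j}b_ke^{t_kw}y^{\gamma_k}.\tag{4}$$
Here $(a_k,b_k)$ are the coordinates of $c_k$. The $\gamma_k>0$ are proportional to $\det(P_j-P_i,P_k-P_i)$, so they are linearly independent over $\mathbb Q$. Replacing the boundary coordinates by small powers makes the vector field $C^1$.

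If $c_i\parallel c_j$, we call $k\ne i,j$ *parallel* when $c_k\parallel c_i$. Non-parallel indices exist because $\det J\ne0$. Let $k'$ and $k''$ be the non-parallel and the parallel index with the least $\gamma_k$. Write $\gamma'$ and $\gamma''$ for these values, with $\gamma''=\infty$ if there is no parallel index.

**Edges with $(a_i,a_j)\ne(0,0)$.** The arc $y=0$ is invariant. It contains a singular point exactly when $a_ia_j<0$, and that point is unique. It is hyperbolic if $c_i\nparallel c_j$. Otherwise it is semi-hyperbolic, and the arc is its strong manifold.

The two eigenvalues at a corner are $\langle P_j-P_i,c_i\rangle$ and $\langle P_{j'}-P_i,c_i\rangle$, and they do not both vanish. If $a_i=0\ne a_j$, the corner is semi-hyperbolic, and the arc is its center manifold, with $\dot x=a_jx^2$.

**Edges with $a_i=a_j=0$.** Wherever $b_i+b_je^w\ne0$, the rate $\dot y/y$ stays away from zero while $\dot w=O(y^{\gamma'})$. So all nearby orbits run into the boundary in one time direction. The same holds at the two corners, and no closed orbit comes near these points.

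If $b_i+b_je^w$ has a zero, we translate so that it equals $b(e^w-1)$, and we blow up:
$$w=\theta y^\delta,\qquad \delta=\min(\gamma'/2,\gamma'').$$
After division by $y^\delta$, the system on $y=0$ is
$$\begin{aligned}\dot\theta&=a_{k'}-\delta b\theta^2,&\dot y/y&=b\theta&&\text{if }\gamma'<2\gamma'',\\ \dot\theta&=-\delta\theta(b\theta+b_{k''}),&\dot y/y&=b\theta+b_{k''}&&\text{if }\gamma'>2\gamma''.\end{aligned}$$
In the first case, there are two hyperbolic saddles or no singular point. In the second case, there is a hyperbolic saddle at $\theta=0$ and a semi-hyperbolic point at $\theta^*=-b_{k''}/b$.

At $\theta=\pm\infty$, use $x=|w|$ and $Y=y^\delta/|w|$. After division by $x$, we get $\dot x/x=O(Y^2)$ and $\dot Y/Y=\pm\delta b+o(1)$. So closed orbits also avoid these two points. They can therefore accumulate only on the segment between the two singular points.

**Generators.** Near the arcs and segments just described, the vector field is analytic in the coordinate along the arc and in $m-2$ powers $y^{\alpha_k}$, $k\ne i,j$. We call the $\alpha_k$ *generators* and list them in Table 1, which follows by substitution in (4). Some indices are singled out as *reference indices*. In every type, the generators are positive and form a basis of the $\mathbb Q$-span of the $\gamma_k$. If the transversal coordinate is changed, all generators are multiplied by one constant, and we keep their names.

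| type | condition | reference generators | other parallel $k$ | other non-parallel $k$ |
|---|---|---|---|---|
| I | $c_i\nparallel c_j$ | none | $\gamma_k$ | $\gamma_k$ |
| II | $c_j\in\mathbb R_{>0}c_i$, $a_i\ne0$ | none | $\gamma_k$ | $\gamma_k$ |
| III | $a_i=a_j=0$, $\gamma'<2\gamma''$ | $\alpha_{k'}=\gamma'/2$ | $\gamma_k-\gamma'/2$ | $\gamma_k-\gamma'$ |
| IV | $c_j\in\mathbb R_{<0}c_i$, $a_i\ne0$ | $\alpha_{k'}=\gamma'$ | $\gamma_k$ | $\gamma_k-\gamma'$ |
| V | $a_i=a_j=0$, $\gamma'>2\gamma''$ | $\alpha_{k'}=\gamma'-2\gamma''$, $\alpha_{k''}=\gamma''$ | $\gamma_k-\gamma''$ | $\gamma_k-\gamma'$ |

*Table 1: Types of edges and their generators.*

We call the semi-hyperbolic points of types IV and V *slow points*. They have a common normal form. In type IV, choose $y$ with $b_i=b_j=0$ and move the slow point to $w=0$. In type V, take $\log(\theta^*/\theta)$ and $|w|$ as the new coordinates $w$ and $y$, and redefine $t_k=\gamma_k/\gamma''$. With $\beta=\alpha_{k'}$ and $t'=t_{k'}$, the orbits satisfy
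$$y^{1+\beta}\frac{dw}{dy}=\Phi(w,y)=A\,\frac{1-e^w+\sum_{\text{parallel}}a_k'e^{t_kw}y^{\alpha_k}+\cdots}{e^{t'w}\big(1+\sum_{\text{non-parallel}}b_k'e^{(t_k-t')w}y^{\alpha_k}+\cdots\big)}.\tag{5}$$
The sums omit the reference indices, and the constants $A,a_k',b_k'$ are nonzero. The dots stand for terms whose exponent contains a reference generator.

Let $\Omega$ be the open disc formed by the center and its maximal period annulus. We take its boundary in the blown-up compactification.

**Lemma 7.** *The boundary of $\Omega$ is a polycycle: a finite cyclic sequence of orbits (sides) joined by hyperbolic sectors of singular points (vertices). Each vertex is a hyperbolic saddle or is semi-hyperbolic. In the second case, its strong separatrix lies at infinity. Each edge of the Newton polygon carries at most one side.*

*Proof.* The boundary is the Hausdorff limit of nested closed orbits. So it is compact, connected, and invariant, and it meets each transversal at most once. It is not a single point, since the complement of $\Omega$ contains the circle at infinity. It is not a closed orbit, since the return map is analytic and $\Omega$ is maximal.

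The singular points that it can meet are isolated and are hyperbolic or semi-hyperbolic, by Proposition 6(b) and the discussion above. The Poincaré–Bendixson argument now shows that it is a polycycle; see [17, Chapter 2].

Finally, suppose that both halves of an arc were sides. Nearby closed orbits would then follow the transversal separatrix of its singular point twice in the same direction, which is impossible. ∎

### 3.3 Dulac series

For a side at infinity, let $\Gamma$ be the additive semigroup spanned by its generators. For a finite side, take an analytic transversal coordinate $y$ and put $\Gamma=\mathbb N$. On a section, we use the coordinate $\zeta=-\log y$.

A *Dulac series* is a formal series
$$\lambda\zeta+b+\sum_{\alpha>0}p_\alpha(\zeta)e^{-\alpha\zeta}$$
with $\lambda>0$, polynomials $p_\alpha$, and exponents in a finitely generated semigroup. These series form a group under composition.

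A *formal first integral* along a side is a Dulac series with exponents in $\Gamma$ that is annihilated by the vector field. Its coefficients, apart from $\lambda$, depend analytically on the position along the side. They solve linear differential equations, so a local formal first integral extends along the whole side. It is compatible with the transition between any two sections of that side.

**Lemma 8.** *At a hyperbolic vertex $v$, there are formal first integrals $F_v^{\rm in}$ and $F_v^{\rm out}$ along the two sides such that the transition map has the asymptotic expansion $(F_v^{\rm out})^{-1}\circ F_v^{\rm in}$.*

*Proof.* First, straighten the separatrices. This is unnecessary at a corner and standard at a finite saddle. At a saddle inside an arc, regard the $y^{\alpha_k}$ as independent variables. The analytic stable manifold theorem then gives the transversal separatrix as the graph of an analytic function $\psi$ of these variables.

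Up to a positive factor, and possibly after interchanging $x$ and $y$, we obtain
$$\dot x=x,\qquad\dot y=-y(\lambda+R(x,y)).$$
Here $R$ is a convergent series without constant term in finitely many monomials $x^ay^b$. The exponents $a$ and $b$ belong to the semigroups of the two sides.

The operator $a-\lambda b+d/ds$ is onto on polynomials in $s$. So we can solve recursively for a formal integral
$$F=\log y+\lambda\log x+\sum f_{ab}(\log x)\,x^ay^b$$
with polynomials $f_{ab}$.

For fixed $b$, the sum over $a$ satisfies a linear first-order equation with a regular singular point, and its right-hand side involves only smaller $b$. Variation of constants and termwise integration show inductively that it converges on a fixed neighborhood. The same holds for fixed $a$, where we solve downwards in the powers of $\log x$. Hence $-F$ defines a formal first integral along each side.

Let $F_M$ retain the terms with $a\le M$ or $b\le M$. Then $\dot F_M$ contains only terms with $a,b>M$. A passage with entry coordinate $\zeta$ lasts $O(\zeta)$, and throughout it $xy=O(e^{-\varepsilon\zeta})$, with $\varepsilon>0$ independent of $M$. Thus $F_M$ changes by $O(e^{-\varepsilon M\zeta/2})$. Since $M$ is arbitrary, the claim follows. ∎

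**Lemma 9.** *At a semi-hyperbolic vertex $v$, let $\zeta$ and $\zeta'$ be suitable coordinates on sections to the strong separatrix and to the center separatrix. There is a formal first integral $F_v$ along the strong separatrix such that $\log\zeta'$ has the asymptotic expansion $F_v(\zeta)$.*

*Proof.* Up to a positive factor and time reversal, we bring the system to the form
$$\dot x=-x,\qquad\dot y=y\,g(x,y),$$
where $g(0,y)$ is asymptotic to a positive multiple of $y^\beta$. At a corner, this holds with $\beta=1$, and $g$ is a convergent series in the monomials of the corner.

At a slow point, the center separatrix is a graph $w=\psi(y)$. Equation (5) has a formal solution with exponents in $\Gamma$. The difference $\chi$ between $\psi$ and a sufficiently long truncation of it satisfies
$$y^{1+\beta}\chi'=(\Phi_w(0,0)+o(1))\chi+O(y^M).$$
As the sector is hyperbolic, $\Phi_w(0,0)<0$, and so boundedness of $\chi$ forces $\chi=O(y^M)$. Hence $\psi$ has an asymptotic expansion, and by (5) so does $y\psi'$. With $x=|w-\psi(y)|$, we obtain the required form, and
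$$g(0,y)=-y^\beta/\Phi_w(\psi(y),y).\tag{6}$$

In both cases, $g$ has an expansion $\sum g_\alpha(x)y^\alpha$, and its dependence on $x$ is $O(x^\varepsilon)$ at every order. We seek
$$\eta=\log y+\sum_{\alpha\ge0}f_\alpha(x)y^\alpha,\qquad f_\alpha=O(x^\varepsilon),\qquad\text{with}\quad\dot\eta=g(0,e^\eta).$$
At order $\alpha$, this prescribes $xf_\alpha'-\alpha g_0f_\alpha$ as an already known function of size $O(x^\varepsilon)$. So it can be solved by integration from $x=0$. At a slow point, $g$ is divisible by $y^\beta$, and hence every exponent in $\eta-\log y$ contains $\beta$.

Let $y=y_1$ be the exit section, and put
$$S(\eta)=\int_\eta^{\log y_1}\frac{ds}{g(0,e^s)}.$$
For the truncation $\eta_M$ of $\eta$ at order $M$, we get
$$\frac{d}{dt}\big(S(\eta_M)-\log x\big)=O(x^\varepsilon y^{M-\beta}).$$
An orbit entering at height $y_0$ keeps $y=O(y_0)$ for a time comparable to $y_0^{-\beta}$. Afterwards, $x$ is smaller than every power of $y_0$. So the integrated error is $O(y_0^{M-\beta})$. At the exit, $S(\eta_M)$ is negligible and $-\log x=\zeta'$. Therefore the formal expansion of
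$$F_v=\log\big(S(\eta)-\log x\big)\tag{7}$$
has the required properties. Its exponents lie in $\Gamma$ because $\beta\in\Gamma$. ∎

We assign *levels* to the sides. The two sides at a hyperbolic vertex have the same level. At a semi-hyperbolic vertex, the center separatrix is one level above the strong one.

This is consistent around the polycycle. Indeed, a passage that changes the level by $e$ satisfies $\log^{(n+e)}\zeta'=\log^{(n)}\zeta+o(1)$ for large $n$, where $\log^{(n)}$ is the iterated logarithm, and the return map is the identity.

Sides of the least level are called *low*. For a low side $\sigma$ from $v$ to $v'$, put $D_\sigma=F_{v'}\circ F_v^{-1}$, using the two formal first integrals along $\sigma$.

**Lemma 10.** *The number $N$ of low sides at infinity is positive. There is a formal identity*
$$D_1\circ D_2\circ\dots\circ D_p=\mathrm{id}\tag{8}$$
*whose factors are the series $D_\sigma$ of these $N$ sides and at most $N$ further Dulac series. The exponents of each further series are multiples of a single number.*

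*Proof.* Two consecutive low sides are joined either by a hyperbolic vertex or by an excursion to higher levels.

Consider an excursion. By Lemmas 8 and 9 and induction on the height, the transition between its first and last sections is $\zeta'\mapsto a\zeta'+b+O(e^{-\varepsilon\zeta'})$. In terms of the $F_v$, it therefore contributes $\log(ae^F+b)$, up to errors smaller than every $e^{-MF}$. This is a Dulac series in $F$ with leading coefficient $1$ and exponents in $\mathbb N$.

Composing these series with the $D_\sigma$ of all low sides gives a conjugate of the expansion of the return map, and hence the identity. The leading coefficient of this composition is the product of two factors. The first is the product of the ratios of the finite saddles between low sides. The second comes from eigenvalues and exponents at infinity, and it lies in $\mathbb Q(P,c)$. By Proposition 6(c), no finite saddle lies between low sides.

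Consequently, each finite low side and each excursion is followed by a low side at infinity. This gives both claims. ∎

### 3.4 Low sides at infinity

For each low side at infinity, we choose coordinates $(\theta,h)$, where $h\to0$ is transversal and is a first integral of the leading terms. Exponents now refer to powers of $h$. Let $\omega$ be the 1-form $\iota_X(dz_1\wedge dz_2)$.

**Type I.** Since the side is low, it is not a center separatrix, and so $a_ia_j\ne0$. There is a unique $Q$ satisfying (3) for $i$ and $j$, and it is not on the line $P_iP_j$. Put $u=\langle P_i-Q,z\rangle$ and $v=u+w$, and write
$$\langle P_k-Q,z\rangle=s_ku+t_kv.$$
We call $k$ *bad* if it violates (3), and *good* otherwise. After a translation and up to a constant factor,
$$e^{-\langle Q,z\rangle}\omega=dH+\sum_{k\text{ bad}}\omega_k,\qquad H=e^u(1\pm e^w)+\sum_{k\ne i,j\text{ good}}\kappa_ke^{s_ku+t_kv}.$$
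Here $\kappa_k\ne0$, a term with $P_k=Q$ is replaced by a linear function, and $d\omega_k$ is a nonzero multiple of $e^{s_ku+t_kv}du\wedge dv$.

We take $\theta=w$ and $h=|H|^{\pm1}$, and we put $\delta_k=\alpha_k$. With the plus sign in $H$, the side is the whole arc. With the minus sign, we may assume that it is the half $w<0$.

**Type II.** Choose $y$ with $b_i=b_j=0$, and translate so that $a_i=a_j$. We take $\theta=w$ and $h=y$. The *bad* indices are the non-parallel ones, and $\delta_k=\alpha_k$.

**Type III.** Let $Q$ be the point on the line $P_iP_j$ that satisfies (3) for $k'$. It also satisfies (3) for $i$ and $j$. Put $u=\langle P_{k'}-Q,z\rangle$, and write
$$\langle P_k-Q,z\rangle=s_ku+t_kw,\qquad s_k=\gamma_k/\gamma'.$$
We absorb all $du$-components into an exact form. After a translation and up to a constant factor,
$$e^{-\langle Q,z\rangle}\omega=dH+\sum_{k\text{ bad}}\omega_k,\qquad\omega_k=\tau_ke^{s_ku+t_kw}dw,$$
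$$H=w^2(1+O(w))-e^u+\sum_{k\ne k'\text{ non-parallel}}\kappa_ke^{s_ku+t_kw}.$$
Again *bad* means that (3) fails, and all $\tau_k$ and $\kappa_k$ shown are nonzero. Every parallel index is bad.

We take $\theta=we^{-u/2}\in(-1,1)$ and $h=-H$, and we put $\delta_k=s_k-\frac12$. The generators are $\frac12$, then $s_k-\frac12$ for parallel $k$, and $s_k-1$ for the other non-parallel $k$.

In types I–III, bad indices exist, because the system is not Hamiltonian and the $c_k$ span the plane. The orbit equation has the form
$$\frac{d\log h}{d\theta}=\sum_\gamma g_\gamma\,h^\gamma,\tag{9}$$
where every exponent $\gamma$ is the sum of some $\delta_k$, with $k$ bad, and of generators.

**Types IV and V.** We take $\theta=w$ and $h=y$ from (5). In type IV, we may assume that the side is the half $w<0$. Now (9) holds with every exponent containing $\beta$.

**Behavior at the ends.** Let $v$ be an end of the side other than a slow point, and let $x$ be a local coordinate along the side at $v$. For $\gamma>0$, the coefficient of $h^\gamma$ in $F_v$ has the form
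$$x^{\nu(\gamma)}\times\big(\text{Laurent series in }x\text{ with coefficients polynomial in }\log x,\ \log h\big),\tag{10}$$
where $\nu\colon\Gamma\to\mathbb R/\mathbb Z$ is additive.

Indeed, at a corner, both Lemma 8 and (7) give a series in the monomials $e^{\ell_k-\ell_i}$ with polynomial logarithmic coefficients. At a saddle inside an arc, expansion in $\psi$ gives a series in the $y^{\alpha_k}$ with coefficients of Laurent type. Passing from $y$ to $h$ multiplies a power of $y$ by a function of $\theta$ and by a unit of the same form. This gives the following values:

- At a saddle inside an arc (types I, III, V), $\nu(\gamma)=-\gamma$.
- At the corners of type I, $\nu(\alpha_k)=t_k$ and $\nu(\alpha_k)=s_k$, respectively.
- At the corners of type II, $\nu(\alpha_k)=\pm t_k$.
- At the corner of type IV, $\nu(\alpha_k)$ is $t_k$ or $t_k-t'$.

If $\nu(\gamma)\ne0$, a function of the form (10) has no constant term. In particular, it can be independent of $\theta$ only if it is zero.

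We call the generator $\alpha_k$ *ordinary* if the following three conditions hold:

1. The index $k$ is not a reference index.
2. The point $P_k$ is not joined by an edge of the Newton polygon to $P_i$, to $P_j$, or to the exponent of a reference index.
3. The following numbers are irrational: $s_k$, $t_k$, $s_k+t_k$ in type I; $t_k$ in type II; $t_k$, $t_k-t'$, $t_k+t'$ in type IV.

By Lemma 1(b), each of the irrationality conditions fails for at most one non-reference index. So the number of generators that are not ordinary is at most $5,3,5,8,8$ in types I–V, respectively.

For an ordinary generator, $\nu(\alpha_k)$ is irrational at every end that is not a slow point. For saddles of types III and V, this follows from the independence of the $\gamma_k$.

### 3.5 An extreme exponent

In (8), move the affine parts of all factors to one side. Their product is the identity. What remains is a composition of series $\zeta+\cdots$, in which the exponents of each factor have been multiplied by a positive constant.

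Let $\mathcal G$ be the resulting list of generators: $m-2$ for each of the $N$ sides, and one for each further factor. Let $V\subset\mathbb R$ be their $\mathbb Q$-span. For the side over $\{i,j\}$, the generators form a basis of $\xi(P\Lambda)$, where $\xi$ is a nonzero real multiple of the form $\det(P_j-P_i,\cdot\,)$.

**Lemma 11.** *If $m\ge242$, there are a $\mathbb Q$-linear map $\operatorname{wt}\colon V\to\mathbb R$ and an ordinary generator $\alpha_l$ of one of the sides such that $\operatorname{wt}(\alpha_l)=0$, while all other members of $\mathcal G$ have positive weight.*

*Proof.* First, we show that $\dim V\ge10N$. For $N\le24$, this follows from $\dim V\ge m-2$.

Let $N>24$. The slopes of the edges of a polygon can be varied independently, so the slopes of the $N$ forms $\xi$ are algebraically independent. If these forms span a $\mathbb Q$-space of dimension $e$, their slopes lie in a field of transcendence degree at most $2e-1$. Hence $e\ge11$.

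Choose eleven $\mathbb Q$-independent forms $\xi$. After a common rescaling, their coefficients generate a field $\mathbb F$ of transcendence degree at most $21$. So there are $m-21$ exponents whose coordinates are algebraically independent over $\mathbb F$. The values of the eleven forms on the differences from one of these exponents are linearly independent over $\mathbb Q$. Thus
$$\dim V\ge11(m-22)\ge10m\ge10N.$$

The members of $\mathcal G$ are positive real numbers, so they span a pointed polyhedral cone in $V\otimes_{\mathbb Q}\mathbb R$. This cone has at least $10N$ extreme rays. At most $9N$ of them contain a generator of a further factor or a generator that is not ordinary.

We claim that at most $N-1$ of the other rays contain two members of $\mathcal G$. Two such members belong to different sides. Draw a graph on the $N$ sides with one link for each of these rays. Along a cycle of this graph, the constants in the forms $\xi$ cancel, and we obtain
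$$\prod_a\frac{\det(P_{j_a}-P_{i_a},Pq_a)}{\det(P_{j_a}-P_{i_a},Pq_a')}\in\mathbb Q .$$
Here $q_a$ and $q_a'$ represent two different ordinary generators of the side over $\{i_a,j_a\}$.

By Table 1 and condition 2, the plane spanned by $\mathbf e_{j_a}-\mathbf e_{i_a}$ and $q_a$ contains the vector of no other edge. The same holds for $q_a'$. By Lemma 1(c), the determinants are therefore pairwise non-proportional irreducible polynomials. This contradicts the algebraic independence of the exponents. So the graph is a forest, which proves the claim.

Hence some extreme ray contains exactly one member of $\mathcal G$, and this member is an ordinary generator. A linear form exposing this ray is the required weight. ∎

### 3.6 Computation of a coefficient

Let $\sigma$, from $v$ to $v'$, be the side that carries the generator $\alpha_l$ of Lemma 11. We normalize $F_v$ and $F_{v'}$ to have the leading term $\log h$ and no constant term, and we denote their coefficients at $h^\gamma$ by $f_\gamma$ and $f_\gamma'$.

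In a composition of series $\zeta+\cdots$, the coefficient at an exponent $\gamma$ is the sum of the individual coefficients at $\gamma$, plus products of at least two terms whose exponents add up to $\gamma$. We apply this to (8), treating $F_{v'}$ and $F_v^{-1}$ as separate factors.

Since $\alpha_l$ is the only generator of weight zero, it is not a sum of two exponents, and it occurs in no other factor. So (8) implies
$$f_{\alpha_l}=f_{\alpha_l}'.\tag{11}$$

**Lemma 12.** *The identity (8) is impossible.*

*Proof.* **Types IV and V.** Every exponent in (9) contains $\beta$, so $f_{\alpha_l}$ and $f_{\alpha_l}'$ do not depend on $\theta$. At the end that is not the slow point, the coefficient vanishes by (10).

At the slow point, we work modulo $y^{2\alpha_l}$ and all other generators. If $l$ is parallel, (5) gives $\psi=a_l'y^{\alpha_l}$, and otherwise $\psi=0$. Hence
$$-\Phi_w(\psi,y)=A(1+\kappa y^{\alpha_l}),\qquad\kappa=\begin{cases}a_l'(1-t_l-t')&\text{if $l$ is parallel},\\-b_l'&\text{otherwise.}\end{cases}$$
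We have $\kappa\ne0$: in type IV because $\alpha_l$ is ordinary, and in type V because $t_l+t'>1$. By (6) and (7), the coefficient at $\alpha_l$ is a nonzero multiple of $\kappa\beta/(\beta-\alpha_l)$. This contradicts (11).

**Types I–III.** Choose a bad index $k$ for which $W=\operatorname{wt}(\delta_k)$ is least. If $W=0$, then $k=l$ and $\delta_k=\alpha_l$, and we put $n=0$. Otherwise, let $n$ be a large integer. In both cases, put $\gamma=\delta_k+n\alpha_l$.

We first show that $f_\gamma=f_\gamma'$. For $W=0$, this is (11). Let $W>0$. By (9), the coefficients of $F_v$ and $F_{v'}$ of weight less than $W$ do not depend on $\theta$. By (10), they vanish unless their exponent is annihilated by $\nu$. Since $\nu(\alpha_l)$ is irrational, only finitely many of them are nonzero, and none of these has weight zero.

The other factors of (8) also have only finitely many terms of weight at most $W$, all of positive weight. So for large $n$, the exponent $\gamma$ occurs in no other factor and in no product of terms. Hence $f_\gamma=f_\gamma'$.

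By minimality of $W$, both coefficients satisfy $\partial_\theta f=-g_\gamma$. For $W=0$, and for all large $n$ when $W>0$, the number $\nu(\gamma)$ is irrational at both ends. So $f_\gamma$ and $f_\gamma'$ are the primitives of $-g_\gamma$ without constant term at $v$ and at $v'$, respectively. Up to sign, their difference is Hadamard's finite part of $\int_\sigma g_\gamma\,d\theta$. It remains to show that this finite part is nonzero.

Again by minimality, $g_\gamma$ is linear in the bad monomial $k$ and otherwise involves only the $n$-th power of the monomial $l$. Put
$$S=s_k+ns_l,\qquad T=t_k+nt_l,$$
as far as these are defined. In type I, the numbers $S$, $T$, $S+T$ are irrational, both for $W=0$ and for large $n$, because $\alpha_l$ is ordinary. The same holds for $T$ in type II. In type III, $S$ is irrational by the independence of the $\gamma_k$.

In type II, we read off from (4) that $g_\gamma$ is a nonzero multiple of $e^{Tw}(1+e^w)^{-n-1}$.

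In types I and III, we may replace $H$ by $H_0+\kappa_lE$. Here
$$H_0=e^u(1\pm e^w),\quad E=e^{s_lu+t_lv}\quad\text{in type I},$$
$$H_0=-e^u(1-\theta^2),\quad E=e^{s_lu}\quad\text{in type III}.$$
The term $\kappa_lE$ is absent if $W=0$, and $\kappa_l\ne0$ if $W>0$. In type III, we also drop the factor $e^{t_kw}$ from $\omega_k$, since it adds positive weight.

Write $\omega_k=A_1\,d\theta+A_2\,dH$ and $d\omega_k=G\,dH\wedge d\theta$. To first order in $\omega_k$, the orbits satisfy $dH/d\theta=-A_1$. Moreover,
$$\partial_HA_1=G+\partial_\theta A_2 .$$
The relevant coefficient of $A_2$ has the form (10), so the last term has finite part zero.

Let $G_0$ be $G$ for $\kappa_l=0$. By Lagrange's inversion formula at fixed $\theta$, the coefficient of $\kappa_l^n$ in $G$ is
$$\frac{(-1)^n}{n!}\,\partial_H^n\big(E^nG_0\big),$$
where $E$ and $G_0$ are expressed through $H_0=H$ and $\theta$. Up to a nonzero constant, $E^nG_0$ equals
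$$|H|^{S+T-1}e^{Tw}(1\pm e^w)^{-S-T}\quad\text{in type I},\qquad|H|^{S-1/2}(1-\theta^2)^{-S-1/2}\quad\text{in type III}.$$
The powers of $|H|$ are irrational, so differentiation does not annihilate them.

Thus the required finite part is a nonzero multiple of one of the following. Each value is the analytic continuation of Euler's Beta integral.

| side | integral | finite part |
|---|---|---|
| I, whole arc | $\int_{-\infty}^{\infty}e^{Tw}(1+e^w)^{-S-T}dw$ | $\mathrm B(S,T)$ |
| I, half arc | $\int_{-\infty}^{0}e^{Tw}(1-e^w)^{-S-T}dw$ | $\mathrm B(T,1-S-T)$ |
| II | $\int_{-\infty}^{\infty}e^{Tw}(1+e^w)^{-n-1}dw$ | $\mathrm B(T,n+1-T)$ |
| III | $\int_{-1}^{1}(1-\theta^2)^{-S-1/2}d\theta$ | $\mathrm B(\frac12,\frac12-S)$ |

*Table 2: The coefficient that cannot cancel.*

None of the Gamma factors in these values is evaluated at a pole. Hence all four values are nonzero, which contradicts $f_\gamma=f_\gamma'$. ∎

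We can now complete the argument.

*Proof of Theorem 2.* The implication (ii) ⇒ (i) was shown in Subsection 2.2. If the theorem failed, Proposition 6 would provide a non-Hamiltonian system with a center. By Lemmas 7–10, the boundary of its period annulus would give the identity (8). By Lemmas 11 and 12, this identity is impossible. ∎

### 3.7 Limit cycles

The *cyclicity* of a center is the largest number of limit cycles that can bifurcate from the equilibrium when the coefficients and the exponents are perturbed. By Theorem 2, for generic exponents and $m\ge242$, only Hamiltonian centers need to be considered.

For given exponents, we parametrize the Hamiltonian systems with an equilibrium at the origin by $Q$ and $\kappa_3,\dots,\kappa_m$. The numbers $\kappa_1$ and $\kappa_2$ are determined by $\sum\kappa_k(P_k-Q)=0$.

**Theorem 13.** *Let $m\ge3$, and let the coordinates of the exponents be algebraically independent. For $(Q,\kappa_3,\dots,\kappa_m)$ outside a proper algebraic set, a center at the origin has cyclicity exactly $m-3$. This number is attained by perturbing only the coefficients.*

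*Proof.* We may assume that $c_1$ and $c_2$ are independent and that $Q\ne P_k$ for all $k$. For a nearby system, define $Q$ by (3) for $k=1,2$, and put
$$\tau_k=\langle P_k-Q,c_k\rangle,\qquad k=3,\dots,m.$$
The $\tau_k$ are part of a local coordinate system on the parameter space. They can be prescribed by changing $c_3,\dots,c_m$ alone.

Let $\rho$ be a signed coordinate on a line through the equilibrium. The displacement function vanishes for $\tau=0$, so it has the form $\rho\sum\tau_kd_k$, with $d_k$ analytic in $\rho$ and in the parameters.

At the unperturbed system, put $h=|H-H(0)|$. The Poincaré–Pontryagin formula [17] shows that $d_k$ equals $I_k(h)/h$ times a unit independent of $k$, where
$$I_k(h)=\iint e^{\langle P_k-Q,z\rangle}dz=\text{const}\cdot\sum_{n\ge0}p_n(P_k)\,h^{n+1}.$$
The integral is taken over the interior of the oval of level $h$. We have $p_0=1$. For fixed $H$ and $Q$, the function $p_n$ is a polynomial of degree exactly $2n$ in its argument.

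Consider the determinant of the matrix $(p_n(P_k))$ with $0\le n\le m-3$ and $3\le k\le m$. Up to sign, it is a rational function of $P$, $Q$, $\kappa$ with rational coefficients. For $\kappa_4=\dots=\kappa_m=0$, the function $H$ does not depend on $P_4,\dots,P_m$. As the $p_n$ are linearly independent, these points can be chosen to make the determinant nonzero. So for algebraically independent exponents, it is nonzero outside a proper algebraic set of $(Q,\kappa)$.

At such parameters, every nontrivial combination of the $d_k$ vanishes to order at most $2(m-3)$ in $\rho$. By compactness and Rouché's theorem, $\sum\tau_kd_k$ has at most $2(m-3)$ small zeros for nearby parameters with $\tau\ne0$. Each small limit cycle gives two zeros, so there are at most $m-3$ of them.

Conversely, some combination of the $I_k$ has $m-3$ simple positive zeros arbitrarily close to $0$. Taking $\tau$ to be a small multiple of its coefficient vector yields $m-3$ limit cycles. ∎

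Several questions remain open. The assumption $m\ge242$ enters only in Lemma 11, and we do not know whether Theorem 2 holds for all $m$. Our proof does not produce the polynomial $\Delta_m$ explicitly, and Theorem 13 says nothing about the exceptional Hamiltonian centers. Finally, the fewnomial version of Hilbert's 16th problem posed in [6] is not settled here.
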